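\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\title{1-Factorizations of Moderately Dense Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\providecommand{\size}[1]{\left|#1\right|}
\providecommand{\norm}[1]{\left\|#1\right\|}
\providecommand{\floor}[1]{\lfloor#1\rfloor}
\providecommand{\ceiling}[1]{\lceil#1\rceil}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\maketitle

\begin{abstract}
We prove that there is a constant $c>0$ such that every connected vertex-transitive graph of large even order $n$ and degree at least $n^{1-c}$ is 1-factorizable, apart from one explicit family derived from the Petersen graph. No member of this family is a Cayley graph, so Stong's conjecture of 1985 holds for all large Cayley graphs in this range. Along the way we show that the generalized Berge--Fulkerson conjecture holds if the number of times that each edge is covered is allowed to be polynomial in the order.
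\end{abstract}

\section{Introduction}

Stong \cite{stong} conjectured in 1985 that the symmetry of a Cayley graph is enough to force a 1-factorization:

\begin{conjecture} Every connected Cayley graph of even order is 1-factorizable. \label{stongconj} \end{conjecture}

He verified this for several classes of groups, including the abelian and dihedral groups. It is also known for nilpotent groups \cite{abdollahi}, and for cubic Cayley graphs of solvable groups \cite{alz}. For arbitrary groups it is open even in the cubic case, where it says that no snark is a Cayley graph.

The conjecture does not extend to vertex-transitive graphs, even dense ones. For an odd integer $r\ge1$, let $rP$ be the Petersen graph with every edge replaced by $r$ parallel edges. Replace each vertex of $rP$ by a clique of order $3r$, attach the $3r$ edges at that vertex to distinct vertices of the clique, and call the result $P(r)$. (Constructions of this kind go back to Meredith \cite{meredith}; see also \cite{bryantdean}.) The graph $P(r)$ is connected and vertex-transitive, and has order $30r$ and degree $3r$.

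Each clique has odd order and is left by exactly $3r$ edges, so a 1-factorization of $P(r)$ would induce one of $rP$. The Petersen graph has six 1-factors. Each edge lies in two of them, and any two of them share one edge. If the $i$th were used $a_i$ times, we would have $a_i+a_j=r$ for all $i\ne j$, and so $a_i=r/2$. Hence $P(r)$ is not 1-factorizable.

Nor is $P(r)$ a Cayley graph. A group acting regularly on it would have order $30r$, which is not divisible by 4. It would permute the ten cliques, and so act transitively on the 30 arcs of the Petersen graph. But the subgroups of $S_5$ of order divisible by 30 have order 60 or 120.

For a general group, the known results come from degree conditions that make no use of symmetry. The 1-Factorization Conjecture of Chetwynd and Hilton \cite{ch85} asserts that degree at least $n/2$ suffices for a regular graph of even order $n$. It was proved asymptotically by Perkovi\'c and Reed \cite{perkovicreed}, whose theorem Vaughan \cite{vaughan} extended to multigraphs (see also \cite{plantholtshan}), and for large $n$ by Csaba, K\"uhn, Lo, Osthus and Treglown \cite{cklot}. Recently Chen, Folz and Shan \cite{cfs} went further:

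\begin{theorem} For large even $n$, a regular graph of order $n$ and degree $d\ge2\floor{n/10}$ is 1-factorizable if and only if at least $d$ edges leave every set of odd size. \label{cfsthm} \end{theorem}

This implies Conjecture \ref{stongconj} for large graphs of degree at least about $n/5$. The degree bound in Theorem \ref{cfsthm} is sharp \cite{cfs}. We show that for vertex-transitive graphs it can be lowered by a power of $n$, and that the graphs $P(r)$ are the only exceptions.

\begin{theorem} There are constants $c>0$ and $n_0$ with the following property. A connected vertex-transitive graph of even order $n\ge n_0$ and degree at least $n^{1-c}$ is 1-factorizable if and only if it is not isomorphic to $P(r)$ for an odd $r$. \label{main} \end{theorem}

\begin{corollary} Every connected Cayley graph of even order $n\ge n_0$ and degree at least $n^{1-c}$ is 1-factorizable. \end{corollary}

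We take $c=10^{-6}$ and make no attempt to optimize it. Conjecture \ref{stongconj} remains open for sparser graphs. The analogous question for Hamilton cycles was settled for vertex-transitive graphs of linear degree in \cite{chm}, and for moderately dense Cayley graphs in \cite{bdmp}.

The hardest graphs for our proof are those which, like $P(r)$, contract to a large multiple of a small graph. To deal with them we need a polynomial bound in a problem about multigraphs. A \emph{$t$-graph} is a $t$-regular multigraph in which at least $t$ edges leave every set of odd size. Write $\mu R$ for the multigraph obtained by replacing each edge of $R$ by $\mu$ parallel edges. Generalizing the Berge--Fulkerson conjecture, Seymour \cite{seymour} conjectured that $2R$ is 1-factorizable for every $t$-graph $R$. Lov\'asz's work on the matching lattice \cite{lovasz} shows that $\mu R$ is 1-factorizable for all sufficiently large even $\mu$. We know of no earlier polynomial bound on $\mu$.

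\begin{theorem} If $R$ is a $t$-graph of order $k$, then $\mu R$ is 1-factorizable for every even $\mu\ge k^8$. \label{bf} \end{theorem}

Several ideas in the proofs come from earlier work. Partitions of dense regular graphs into expanding pieces were introduced in \cite{chm, klos}. The plan of partitioning the bipartite double cover, colouring the edges between the pieces with the correct parities, and then finishing inside the pieces is that of \cite{cfs}, where the number of pieces is bounded. Here it may be a power of $n$, so we use two levels of pieces, and prove the finishing lemma with polynomial bounds. That lemma follows the four-step argument of \cite{perkovicreed, vaughan}; Ferber and Jain \cite{ferberjain} proved a related result under a stronger spectral hypothesis. Theorem \ref{bf} rests on the ear decompositions of Carvalho, Lucchesi and Murty \cite{clm}.

\section{Preliminaries}

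Graphs are simple, while multigraphs may have parallel edges but no loops. The \emph{multiplicity} of a multigraph is the largest number of edges joining two vertices. Neighbours are always counted without multiplicity. The set of edges leaving a vertex set $U$ is denoted $\partial U$. An \emph{odd forest} is a spanning forest in which all degrees are odd. A colouring of the edges is \emph{proper} if its classes are matchings, and \emph{equalized} if their sizes differ by at most one.

The \emph{double cover} $\widetilde F$ of a multigraph $F$ has vertex set $V(F)\times\{0,1\}$, and edges $(u,0)(v,1)$ and $(v,0)(u,1)$ for each edge $uv$ of $F$. For a real function $x$ on the vertices of a multigraph, let $\En(x)=\sum_{uv}(x_u-x_v)^2$, summed over the edges. The \emph{gap} of the multigraph is the second smallest eigenvalue of its Laplacian. Equivalently, it is the largest $\gamma$ such that for every $x$ there is a constant $a$ with $\En(x)\ge\gamma\norm{x-a}^2$. Adding edges does not decrease the gap, and deleting a subgraph of maximum degree $j$ decreases it by at most $2j$. The gap of a $D$-regular bipartite multigraph is $D$ minus the second singular value of its biadjacency matrix.

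We use the theorems of Hall and Tutte on 1-factors, and K\"onig's theorem that regular bipartite multigraphs are 1-factorizable. We also use the fact that a connected vertex-transitive graph of even order has a 1-factor \cite{godsilroyle}, and the following three results.

\begin{theorem} \emph{(Vizing; McDiarmid \cite{mcdiarmid})} A multigraph of maximum degree $\Delta$ and multiplicity $\mu$ has an equalized proper edge-colouring with $p$ colours for every $p\ge\Delta+\mu$. \label{vizing} \end{theorem}

\begin{theorem} \emph{(Edmonds \cite{edmonds})} A non-negative vector $y$ on the edges of a graph of even order is a non-negative combination of 1-factors if and only if $y(\partial v)$ is the same for all vertices $v$, and $y(\partial U)\ge y(\partial v)$ for all sets $U$ of odd size. \label{edmonds} \end{theorem}

\begin{theorem} \emph{(Edmonds and Johnson \cite{edmondsjohnson})} Let $y$ be a non-negative vector on the edges of a graph of even order, with $y(\partial U)\ge b$ for all sets $U$ of odd size. Then some non-negative combination of odd forests, with coefficients summing to $b$, is at most $y$ in every coordinate. \label{ej} \end{theorem}

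Besides Hoeffding's inequality, we need the following form of the Chernoff bound: if $Z$ is a sum of independent random variables with values in $[0,1]$, and $z\ge6\,\mathrm{E}Z$, then $\Pr(Z\ge z)\le2^{-z}$.

Let $\lambda\ge10$, and let $X$ and $Y$ be sets of $s$ vertices in a multigraph, either equal or disjoint. We call $(X,Y)$ \emph{$\lambda$-expanding} if the following statements hold, and also hold with $X$ and $Y$ interchanged.
\begin{enumerate}[(E1)]
\item Every vertex of $X$ has at least $4\lambda^{-3}s$ neighbours in $Y$.
\item If $S\subseteq X$ and $\lambda^{-3}s\le\size S\le(1-\lambda^{-3})s$, then at least $\size S+\lambda^{-7}s$ vertices of $Y$ have at least $\lambda^{-7}s$ neighbours in $S$.
\end{enumerate}

\begin{lemma} Let $C$ be the matrix of multiplicities between $Y$ and $X$. Suppose that its entries are at most $\lambda$, and that its row and column sums lie within $\lambda^{-6}D$ of some $D\ge s/\lambda$. Suppose also that $\norm{Cx}$ and $\norm{C^Tx}$ are at most $(1-1/\lambda)D\norm x$ whenever the entries of $x$ sum to zero. Then $(X,Y)$ is $\lambda$-expanding. \label{expand} \end{lemma}

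\begin{proof} Every vertex has at least $0.99D/\lambda\ge4\lambda^{-3}s$ neighbours, which gives (E1). For (E2), put $\alpha=\size S/s$, $\zeta=\lambda^{-6}$ and $f=C1_S/D$. Writing $1_S=\alpha\mathbf1+x$, where $\norm x^2=\alpha(1-\alpha)s$, we find that
\[ \sum_yf_y\ge(1-\zeta)\alpha s \quad\text{and}\quad \sum_y(f_y-\alpha)^2\le(1-1/\lambda)\alpha(1-\alpha)s+2\zeta s. \]
Since $2f-f^2=2(1-\alpha)f+\alpha^2-(f-\alpha)^2$, it follows that
\[ \sum_y(2f_y-f_y^2)\ge\size S+\alpha(1-\alpha)s/\lambda-4\zeta s. \]
Each term on the left is at most $\min\{1,2f_y\}$. So the number of $y$ with $f_y\ge\lambda^{-5}$ is at least $\size S+(\lambda^{-4}/2-4\lambda^{-6}-2\lambda^{-5})s\ge\size S+\lambda^{-7}s$. Each such $y$ has at least $\lambda^{-6}D\ge\lambda^{-7}s$ neighbours in $S$. \end{proof}

\begin{lemma} Let $(X,Y)$ be $\lambda$-expanding, with $s\ge\lambda^{11}$. From the multigraph formed by the edges between $X$ and $Y$, delete at most $\lambda^{-8}s$ edges at each vertex, and a set $Z$ of at most $\lambda^{-8}s$ vertices. Suppose that $\size{X-Z}$ is even if $X=Y$, and equals $\size{Y-Z}$ otherwise. Then the remaining multigraph has a 1-factor. \label{match} \end{lemma}

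\begin{proof} If $X\ne Y$, then Hall's condition for $S\subseteq X-Z$ follows from (E2) when $\size S$ is in the range of (E2). It follows from (E1) for $X$ when $S$ is smaller, and from (E1) for $Y$ when $S$ is larger.

Let $X=Y$, and suppose that there is no 1-factor. By Tutte's theorem, there is a set $T$ whose removal leaves at least $\size T+2$ components. Let $S$ contain one vertex from each. Every vertex that originally had $\lambda^{-7}s$ neighbours in $S$ lies in $T\cup Z$. If $\size S\ge\lambda^{-3}s$, then (E2), applied to $S$ or a subset of it, gives $\size T\ge\min\{\size S,(1-\lambda^{-3})s\}$. This is impossible, as $\size T<\size S\le s-\size T$.

Hence $\size T<\lambda^{-3}s$, and by (E1) every component has at least $2\lambda^{-3}s$ vertices. There are therefore fewer than $\lambda^3$ components, and $\size T<\lambda^3$. Applying (E2) to the smallest component gives $\lambda^{-7}s\le\size T+\size Z<\lambda^3+\lambda^{-8}s$, a contradiction. \end{proof}

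\section{Proof of Theorem \ref{main}} \label{mainsection}

We need two lemmas about multigraphs, which are proved in Sections \ref{keysection} and \ref{multsection}.

\begin{lemma} Let $n$ be large and $\kappa=n^{1/1000}$. Let $F$ be a $D$-regular multigraph of even order at most $n$ and multiplicity at most $\kappa$, where $n/\kappa\le D\le n$. If $\widetilde F$ has gap at least $n/\kappa$, then $F$ is 1-factorizable. \label{keylemma} \end{lemma}

\begin{lemma} Let $R$ be a connected $t$-regular multigraph of even order $k$, with $\size{\partial U}>t$ for every set $U$ of odd size with $3\le\size U\le k-3$. Let $\mu\ge k^8$. Then $\mu R$ is 1-factorizable, unless $\mu$ is odd and the underlying graph of $R$ is the Petersen graph. \label{multlemma} \end{lemma}

For the rest of this section, $n$ is large and even, $K=n^{10^{-6}}$, and $G$ is a connected vertex-transitive graph of order $n$ and degree $d\ge n/K$. We write $\Gamma$ for its automorphism group, and \emph{invariant} means invariant under $\Gamma$. Invariant spanning subgraphs are regular, and the parts of an invariant partition have equal size.

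\begin{lemma} There is an invariant partition of $V(G)$ into $k\le2K$ \emph{cells} of size $s\ge d/2$, and a permutation $\sigma$ of the cells that commutes with $\Gamma$ and satisfies $\sigma^2=1$, such that the following holds. Let $H$ consist of the edges that join some cell $X$ to $\sigma X$. Then $H$ is regular of degree at least $d/2$, and for each cell $X$ the subgraph of $\widetilde H$ induced by $(X\times\{0\})\cup(\sigma X\times\{1\})$ has gap at least $d/K^4$. \label{cells} \end{lemma}

We call these subgraphs of $\widetilde H$ the \emph{pieces}.

\begin{proof} Start with $H_0=G$. We shall delete invariant sets of edges from $H_0$, keeping its degree at least $d/2$. Thus $\widetilde H_0$ always has at most $2K$ components, and $\Gamma\times\mathbb Z_2$ acts transitively on its vertices.

Suppose that the Laplacian of $\widetilde H_0$ has an eigenvalue $\eta$ with $0<\eta<d/K^4$. Project the indicator vector of each vertex $u$ onto the eigenspace of $\eta$. By transitivity these projections have the same length; let $f(u)$ be the projection scaled to length 1. The coordinates of $f$ are eigenvectors, so $f$ sums to zero on each component, and $\sum_{uv}\norm{f(u)-f(v)}^2=2n\eta$. By transitivity again, the edges at any one vertex contribute $2\eta$ to this sum.

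Delete the edges $uv$ with $\norm{f(u)-f(v)}>1/(12K)$. They form the double cover of an invariant subgraph of $H_0$ of degree at most $288d/K^2$. Any component of a graph with $2n$ vertices and minimum degree at least $d/2$ has diameter less than $12K$. Hence $\langle f(u),f(v)\rangle\ge1/2$ whenever $u$ and $v$ lie in the same new component, and $f$ does not sum to zero on it. So the number of components has increased.

The process therefore stops within $2K$ rounds, in which the degree falls by at most $576d/K\le d/2$, as required. Each component of the final $\widetilde H_0$ has gap at least $d/K^4$, and has the form $(X\times\{0\})\cup(Y\times\{1\})$ with $\size X=\size Y$. Take the sets $X$ as the cells, and put $\sigma X=Y$. The symmetry that exchanges the two layers shows that $Y$ is a cell and $\sigma Y=X$. Finally $H\supseteq H_0$, so the bound on the gap holds for $\widetilde H$. \end{proof}

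By Lemma \ref{expand}, each pair $(X,\sigma X)$ is $K^5$-expanding in $H$.

Given a partition of $V(G)$, the \emph{type} of an edge is the unordered pair of parts containing its ends. For a subgraph $J$, we write $J_\tau$ for its set of edges of type $\tau$. The next lemma says that each type is well spread.

\begin{lemma} Consider an invariant partition with at most $2K$ parts, and an invariant subgraph $J$. If $J_\tau$ is non-empty, then $1\le\Delta(J_\tau)\le8K^2\size{J_\tau}/n$. \label{spread} \end{lemma}

\begin{proof} Let $\tau=\{X,Y\}$, and let $x\in X$ have maximum degree in $J_\tau$. The stabilizer of $X$ is transitive on $X$, and the subgroup that also stabilizes $Y$ has index at most $2K$ in it. So at least $\size X/(2K)\ge n/(4K^2)$ vertices have the same degree in $J_\tau$ as $x$. \end{proof}

The following lemma is the place where the Petersen graph appears.

\begin{lemma} Suppose that $V(G)$ has an invariant partition into $q\le2K$ parts of odd size $h$, and that each vertex has $e$ neighbours outside its part. Let $Q$ be the multigraph obtained by contracting the parts and deleting loops, and let $j$ be an integer with $2e+4q^2\le j\le h$. Unless $G$ is isomorphic to some $P(r)$ with $r$ odd, $Q$ contains $d$ edge-disjoint odd forests, all but at most $j$ of which are 1-factors of $Q$. \label{quotient} \end{lemma}

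\begin{proof} The number $q$ is even, and $Q$ is connected, vertex-transitive and regular of degree $eh$, where $e\ge1$. Each part induces a regular graph of degree $d-e$ and odd order, so $h\ge d-e+1$ and $d-e$ is even.

We first bound the cuts of $Q$. Among the sets $Z\subset V(Q)$ that define a minimum cut, choose one of least size. If an image $Z'\ne Z$ of $Z$ under $\Gamma$ met $Z$, then the inequality
\begin{equation} \size{\partial(Z-Z')}+\size{\partial(Z'-Z)}\le\size{\partial Z}+\size{\partial Z'} \label{posi} \end{equation}
would contradict this choice. So the images of $Z$ are pairwise equal or disjoint. It follows that all $\size Zh$ vertices of $G$ in the parts of $Z$ have the same positive number of neighbours outside those parts. This number is $e$ if $\size Z=1$. Hence every cut of $Q$ has at least $h$ edges, and at least $2h$ edges if $e\ge2$.

Suppose that $e\ge2$. Let $y$ be the vector of multiplicities of $Q$, indexed by the edges of its underlying graph. Let $x$ be the average of the images under $\Gamma$ of a 1-factor of this graph. Consider a $\Gamma$-orbit of its edges, of degree $t'$ say. The corresponding edges of $G$ form an invariant subgraph of degree at least 1, so $y\ge h/t'$ on the orbit, while $x\le1/t'$ there. Thus $hx\le y$. By Theorem \ref{ej}, there is also a combination $x'\le y$ of odd forests with total weight $2h$. By Carath\'eodory's theorem, we may assume that $x$ involves at most $q^2$ 1-factors and $x'$ at most $q^2$ forests. With $p=j/(2h)$ we have $(1-p)hx+px'\le y$. Rounding all coefficients down gives at least $h+j/2-2q^2\ge d$ edge-disjoint odd forests, of which at most $j$ come from $x'$.

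Now suppose that $e=1$, so that $h\ge d$ and $d$ is odd. Since $\Gamma$ is transitive on the edges between parts, $Q=\mu R$ for a connected graph $R$ on which $\Gamma$ acts vertex- and edge-transitively. If $t$ is the degree of $R$, then $\mu t=h$. So $\mu$ and $t$ are odd, $\mu\ge q^8$, and every cut of $R$ has at least $t$ edges.

We claim that every cut of $R$ with at least two vertices on each side has more than $t$ edges. If $t=1$ then $R=K_2$, so let $t\ge3$. Suppose that $Z$ is a smallest side of a cut violating the claim. Then $3\le\size Z\le q/2$. If an image $Z'\ne Z$ met $Z$, then by submodularity and (\ref{posi}) both $Z\cap Z'$ and $Z-Z'$ would define cuts of size $t$. One of these sets has at least two vertices, contrary to the choice of $Z$. So the images of $Z$ are pairwise equal or disjoint. But some edge lies inside $Z$ and some edge leaves $Z$, which contradicts edge-transitivity.

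By Lemma \ref{multlemma}, $Q$ has $h\ge d$ disjoint 1-factors unless $R$ is the Petersen graph. In that case $(\mu-1)R$ is 1-factorizable and $R$ has a 1-factor, so $Q$ has $h-2$ disjoint 1-factors. As $h$ and $d$ are both odd, this is enough unless $h=d$. If $h=d$, then every part is a clique and $G$ is isomorphic to $P(\mu)$. \end{proof}

\begin{proof}[Proof of Theorem \ref{main}] We saw in the introduction that the graphs $P(r)$ are not 1-factorizable, so assume that $G$ is not one of them. Take the cells given by Lemma \ref{cells}, and put $j=\ceiling{nK^{-50}}$. The proof has five steps.
\begin{enumerate}[{Step} 1.]
\item We group the cells into clusters, and define a sparse invariant subgraph $J$ that contains all edges between clusters.
\item We give each edge of $J$ one of the colours $1,\dots,j$, or set it aside, so that each colour satisfies the necessary parity conditions.
\item We make this colouring proper.
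\item We extend each of the $j$ colour classes to a 1-factor of $G$.
\item We 1-factorize the rest of $G$, one cluster at a time.
\end{enumerate}

\begin{center}Step~1.\end{center}

A \emph{link} is an unordered pair $\{X,Y\}$ of cells with $Y\ne\sigma X$, where $X=Y$ is allowed. It is \emph{abundant} if at least $n^2K^{-100}$ edges of $G$ join $X$ to $Y$, and \emph{rare} otherwise. Let $G^*$ consist of $H$ and the edges of the abundant links. The vertex sets of the components of $G^*$ are the \emph{clusters}. They form an invariant partition, and each is a union of sets $X\cup\sigma X$. By transitivity, one of two cases occurs.

In \emph{Case I}, $\sigma$ fixes every cell. We then let $J$ consist of the edges between different clusters, take the clusters as our \emph{parts}, and let $\sigma$ fix every part. In \emph{Case II}, $\sigma$ fixes no cell. We then let $J$ consist of the edges of the rare links, and take the cells as our parts. We speak of the \emph{odd case} if the clusters have odd size, which can happen only in Case I. Types will now refer to the parts, and there are at most $k^2$ of them.

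In both cases $J$ is invariant and lies within the rare links. So it has at most $4n^2K^{-98}$ edges, and is regular of some degree $e\le8nK^{-98}$.

\begin{center}Step~2.\end{center}

Call a set of edges \emph{neutral} if their ends can be paired so that each pair has one end in some part $X$ and the other in $\sigma X$. Such a pairing arranges the edges into cyclic sequences of oriented edges, in which an edge ending in $X$ is followed by one starting in $\sigma X$. If two edges of a sequence start in the same part, the sequence splits into two sequences of the same kind. So a neutral set is a disjoint union of neutral sets with at most $k$ edges each.

Except in the odd case, $E(J)$ is neutral, because $J$ is regular and the parts have equal size, which is even in Case I. In the odd case, Lemma \ref{quotient} gives disjoint sets $F_1,\dots,F_d\subseteq E(J)$ that are odd forests in the contracted multigraph $Q$, with $F_{j+1},\dots,F_d$ being 1-factors of $Q$. The degree of $Q$ has the same parity as $d$, so the rest of $J$ is neutral. In this case we give colour $i$ to $F_i$ for $1\le i\le j$, and \emph{set aside} the edges of $F_{j+1},\dots,F_d$.

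In all cases, split the remaining edges of $J$ into neutral sets with at most $k$ edges each. Give each set one of the colours $1,\dots,j$, uniformly and independently at random. By the Chernoff bound, there is an outcome in which
\begin{equation} \text{each colour has at most } 6\size{J_\tau}/j+K^3 \text{ edges of each type } \tau. \label{counts} \end{equation}
Summing over the types, each colour has at most $25nK^{-48}$ edges.

\begin{center}Step~3.\end{center}

We now exchange the roles of edges of the same type. This does not affect the number of ends that a colour has in a part, or the structure of the sets $F_i$ in $Q$.

At most $d$ edges of each type are set aside. We first arrange that at most $K^3$ of them meet any one vertex. If $\size{J_\tau}<2d$, this is automatic by Lemma \ref{spread}. If $\size{J_\tau}\ge2d$, choose the edges to be set aside one at a time. At most $2d/K^3$ vertices can have reached the limit, and by Lemma \ref{spread} they meet at most $16\size{J_\tau}/K$ edges of $J_\tau$, so a choice is always available. In this second situation we \emph{freeze} the chosen edges. Now each vertex meets at most $K^5$ edges that are set aside, and this will remain true as long as frozen edges are not touched. At least half of each $J_\tau$ is not frozen.

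Suppose that an edge $uv$, of type $\tau$ and colour $i$, is adjacent to another edge of colour $i$. By (\ref{counts}), the number of edges of type $\tau$ with a colour that appears at $u$ or $v$ is at most
\[ 2e(6\size{J_\tau}/j+K^3)=o(\size{J_\tau}), \]
where we used $\size{J_\tau}\ge n/(8K^2)$. By Lemma \ref{spread}, the number of edges of type $\tau$ with an end at which $i$ appears is at most $50nK^{-48}\Delta(J_\tau)=o(\size{J_\tau})$. So some edge of type $\tau$ that is not frozen is of neither kind. Exchanging its role with that of $uv$ reduces the number of adjacent pairs of edges with equal colours. Repeating this, we make every colour class a matching.

\begin{center}Step~4.\end{center}

In Case II each colour misses equally many vertices in $X$ and $\sigma X$, for every cell $X$.

In Case I each colour misses an even number of vertices in every cluster. So each cluster contains an even number of cells in which the colour misses an odd number of vertices. The abundant links connect the cells of a cluster, so there is a forest of abundant links whose vertices of odd degree are exactly these cells. Add to the colour class one edge from each link of this forest, keeping the class a matching and the classes disjoint. This can be done greedily: by Lemma \ref{spread}, applied to the cells, the covered vertices meet only a proportion $o(1)$ of the edges of a link, and at most $j$ edges of the link are already coloured. Now each colour misses an even number of vertices in every cell.

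In both cases, each colour class covers at most $nK^{-47}$ vertices. This number and $j$ are both less than $K^{-40}s$. So we can take the colours in turn, and apply Lemma \ref{match} with $\lambda=K^5$ to each pair $(X,\sigma X)$, to extend each class to a 1-factor of $G$ with unused edges of $H$.

\begin{center}Step~5.\end{center}

Let $G'$ be the graph that remains when these $j$ 1-factors are removed. It is regular of degree $D=d-j$. It contains all but at most $j$ edges of $H$ at each vertex, and all but at most $j$ edges of each abundant link. Its only edges in $J$ are those that were set aside.

Fix a cluster $W$. Except in the odd case, let $F=G'[W]$. In the odd case exactly $D$ edges of $G'$ leave $W$, one from each of $F_{j+1},\dots,F_d$, and we obtain $F$ from $G'$ by contracting $V(G)-W$ to a vertex $\infty$ and deleting loops. In all cases $F$ is $D$-regular, of even order at most $n$, and of multiplicity at most $K^5$. We claim that $F$ is 1-factorizable.

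If $G^*[W]$ is bipartite, then we are in Case II and $F\subseteq G^*[W]$, so K\"onig's theorem applies. Otherwise the double cover of $G^*[W]$ is connected. This means that the pieces lying over $W$ are connected to one another by lifts of abundant links.

Let $x$ be a function on the vertices of $\widetilde F$, and write $\En=\En(x)$. For the moment, norms are taken over $W\times\{0,1\}$. Let $y$ be the function whose value on a piece $P$ is the mean $y_P$ of $x$ on $P$. Each piece still has gap at least $d/K^4-2j\ge n/(2K^5)$, so
\[ \norm{x-y}^2\le2K^5\En/n. \]
Suppose that the lift of an abundant link joins the pieces $P$ and $P'$. Summing the identity $y_P-y_{P'}=(y_P-x_u)+(x_u-x_v)+(x_v-y_{P'})$, squared, over its remaining edges $uv$ gives
\[ \tfrac12n^2K^{-100}(y_P-y_{P'})^2\le3\En+3n\norm{x-y}^2\le7K^5\En. \]
There are at most $2K$ pieces, so any two of the means differ by at most $(56K^{107}\En)^{1/2}/n$. Taking $a$ to be one of the means, we obtain $\norm{x-a}^2\le K^{108}\En/n$. In the odd case, each of the two copies $v$ of $\infty$ satisfies
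\[ D(x_v-a)^2\le2\En+2K^5\norm{x-a}^2\le3\En. \]
So in all cases $\widetilde F$ has gap at least $nK^{-109}$, and the claim follows from Lemma \ref{keylemma}.

Colour each $F$ properly with the colours $j+1,\dots,d$. In the odd case each colour appears once at $\infty$, and we permute the colours so that the edge belonging to $F_i$ has colour $i$. The colourings of the clusters then agree on the edges between clusters, and together they give a 1-factorization of $G'$. \end{proof}

\section{Proof of Lemma \ref{keylemma}} \label{keysection}

We shall split $V(F)$ into two halves, cover the edges inside the halves by 1-factors, and apply K\"onig's theorem to what is left. The spectral hypothesis takes the place of the minimum degree condition in \cite{perkovicreed, vaughan}.

\begin{proof}[Proof of Lemma \ref{keylemma}] Let $F$ have order $2s$, so that $s\ge n/(2\kappa^2)$. Let $L$ be the matrix obtained by subtracting $D/(2s)$ from every entry of the adjacency matrix of $F$. Its entries lie in $[-\kappa,\kappa]$, and the hypothesis on the gap gives $\norm L\le(1-1/\kappa)D$.

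Pair the vertices arbitrarily, and independently for each pair put a random member in $A$ and the other in $B$. Let $\Pi_A$ and $\Pi_B$ be the coordinate projections onto these sets, and let $E=L(\Pi_A-\Pi_B)L$. By Hoeffding's inequality, we can choose $A$ and $B$ so that every entry of $E$ has absolute value at most $n^{0.55}$, and the numbers of edges from any vertex to $A$ and to $B$ differ by at most $n^{0.55}$. Then $\norm E\le n^{1.55}$. Since $L\Pi_AL=(L^2+E)/2$ and $L\Pi_BL=(L^2-E)/2$, we have
\begin{align*}
\norm{\Pi_BL\Pi_A}^2&=\norm{\Pi_AL\Pi_BL\Pi_A}\le\tfrac12\norm{L\Pi_A}^2+\tfrac12\norm E\\
&\le\tfrac14\norm L^2+\norm E\le\Bigl(1-\frac1{2\kappa}\Bigr)^2\frac{D^2}4.
\end{align*}
By Lemma \ref{expand}, with $D/2$ in place of $D$, the pair $(A,B)$ is $\lambda$-expanding for $\lambda=2\kappa$. Note that $\lambda^{-7}s\ge n^{0.99}$ and $\lambda^{-8}s\ge n^{0.98}$. We call the edges between $A$ and $B$ \emph{cross edges}, and the others \emph{inner edges}.

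\begin{center}Step~1.\end{center}

Let $p=\max\{\Delta(F[A]),\Delta(F[B])\}+\floor\kappa$. By Theorem \ref{vizing}, both $F[A]$ and $F[B]$ have equalized proper colourings with $p$ colours. They have the same number of edges, so we can name the colours in such a way that each colour misses equally many vertices of $A$ and $B$. Each vertex is missed by at most $2n^{0.55}$ colours. As $p\ge D/3$ and the colourings are equalized, each colour misses at most $n^{0.56}$ vertices of $A$.

\begin{center}Step~2.\end{center}

We make the $p$ colour classes into 1-factors, one after another. Suppose that the current colour misses $a\in A$ and $b\in B$. We shall find a path from $a$ to $b$, with at most $n^{0.01}$ vertices, that alternates between uncoloured cross edges and inner edges of the current colour. We then colour its cross edges and uncolour its inner edges, so that $a$ and $b$ become covered. At most $n^{1.55}$ such paths are needed altogether.

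Call a vertex \emph{overloaded} once it has been an interior vertex of $n^{0.8}$ or more paths. At most $n^{0.76}$ vertices ever become overloaded, and we shall not use them again as interior vertices. Each vertex is an end of at most $2n^{0.55}$ paths, so it always meets at most $2n^{0.8}$ coloured cross edges, and at most $2n^{0.8}$ uncoloured inner edges.

Call a vertex \emph{usable} if it lies on an inner edge of the current colour, neither end of which is overloaded. The other end of this edge is its \emph{partner}. At most $n^{0.56}\cdot n^{0.01}$ vertices are covered by cross edges of the current colour, so all but at most $n^{0.77}$ vertices are usable.

Let $T_1\subseteq B$ be the set of usable vertices joined to $a$ by an uncoloured cross edge. Given $T_i$, let $S_i$ be the set of partners of its members. Let $T_{i+1}$ be the set of usable vertices that are joined by uncoloured cross edges to at least $n^{0.98}$ vertices of $S_i$. Then $\size{S_1}\ge\lambda^{-3}s$ by (E1), and (E2) gives
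\[ \size{S_{i+1}}=\size{T_{i+1}}\ge\min\{\size{S_i},(1-\lambda^{-3})s\}+\tfrac12\lambda^{-7}s. \]
So $\size{S_i}\ge(1-\lambda^{-3})s$ for some even $i\le2\lambda^7+3$. As $i$ is even, $S_i\subseteq A$. By (E1), uncoloured cross edges join $b$ to at least $n^{0.98}$ vertices of $S_i$.

We now trace the path backwards from $b$, through $S_i,T_i,S_{i-1},\dots,S_1,T_1$, to $a$. Whenever we choose a vertex of some $S_\ell$ there are at least $n^{0.98}$ candidates, so we can take one that is not yet on the path; its partner is then not on the path either. The path has $2i+2\le n^{0.01}$ vertices, and contains $i/2$ inner edges in each of $A$ and $B$.

\begin{center}Step~3.\end{center}

The uncoloured inner edges in $A$ and in $B$ now form two multigraphs with the same number of edges. This number is at most $n^{1.56}$, and both have maximum degree at most $2n^{0.8}$. Give them equalized proper colourings with the same $p'=\ceiling{n^{0.85}}$ new colours, so that each new colour appears equally often in $A$ and $B$. Each new colour covers at most $n^{0.72}$ vertices.

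Take the new colours in turn. At any time, each vertex meets at most $2n^{0.8}+p'\le\lambda^{-8}s$ coloured cross edges. So by Lemma \ref{match} we can extend each class to a 1-factor, using uncoloured cross edges.

\begin{center}Step~4.\end{center}

We have found $p+p'$ disjoint 1-factors that contain all the inner edges. The rest of $F$ is regular and bipartite, and K\"onig's theorem completes the 1-factorization. \end{proof}

\section{Proofs of Lemma \ref{multlemma} and Theorem \ref{bf}} \label{multsection}

A connected graph is \emph{matching covered} if every edge lies in a 1-factor. A cut $\partial U$ is \emph{tight} if every 1-factor contains exactly one of its edges. A \emph{brick} is a non-bipartite matching covered graph in which every tight cut has a single vertex on one side.

An \emph{ear decomposition} of a matching covered graph $R_0$ is a sequence $K_2=R_1\subset R_2\subset\dots\subset R_q=R_0$ of matching covered subgraphs. Each $R_i$ arises from $R_{i-1}$ by adding either one \emph{ear}, or two disjoint ears (a \emph{double ear}). Here an ear is a path of odd length with its ends, and no other vertices, in $R_{i-1}$. We use the following case of a theorem of Carvalho, Lucchesi and Murty \cite{clm}.

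\begin{theorem} Every brick other than the Petersen graph has an ear decomposition with exactly one double ear. \label{ears} \end{theorem}

We shall remove the ears in reverse order. At each stage we round a fractional solution, and absorb the rounding error with a reserve of 1-factors belonging to that stage, so that the errors do not accumulate.

\begin{proof}[Proof of Lemma \ref{multlemma}] Let $R_0$ be the underlying graph of $R$, and $w$ the vector of multiplicities. We identify 1-factors with their incidence vectors, and must write $\mu w$ as a sum of 1-factors of $R_0$. By K\"onig's theorem, we may assume that $R_0$ is not bipartite. By Theorem \ref{edmonds}, $w$ is a non-negative combination of 1-factors. Hence $R_0$ is matching covered, and every tight cut $\partial U$ has $w(\partial U)=t$. So $R_0$ is a brick.

If $R_0$ is the Petersen graph, write $w=\sum a_iM_i$ in terms of its six 1-factors, with $a_i\ge0$. Each sum $a_i+a_{i'}$ with $i\ne i'$ is the multiplicity of an edge, so each $2a_i$ is an integer. This proves the lemma for even $\mu$.

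Otherwise, take the decomposition given by Theorem \ref{ears}. Let $N_i$ consist of the second, fourth, \dots\ edges of all ears added after $R_i$. This is a 1-factor of $R_0-V(R_i)$. Let $\M_i$ be the set of 1-factors of $R_0$ contained in $E(R_i)\cup N_i$. For $i\ge2$, let $e_i$ be the first edge of an ear added to form $R_i$.

An ear added singly to a bipartite matching covered graph must join its two sides, since its first edge lies in a 1-factor. So the graphs $R_i$ are bipartite before the double ear is added, and non-bipartite from then on. The two paths of the double ear must then have their ends in opposite sides, with both ends of each path in the same side. Consequently a 1-factor uses the first edge of one if and only if it uses the first edge of the other. It follows that, for every $i\ge2$, the members of $\M_i$ that avoid $e_i$ are exactly those of $\M_{i-1}$.

Let $M_1$ be the only member of $\M_1$, and for $i\ge2$ choose $M_i\in\M_i$ containing $e_i$. Then $M_1,\dots,M_i$ are linearly independent. The vectors $y$ on $E(R_i)$ with $y(\partial v)$ independent of $v$ form a space of dimension $\size{E(R_i)}-\size{V(R_i)}+2$ if $R_i$ is bipartite, and one less if it is not. In both cases this dimension is $i$. Hence $M_1,\dots,M_i$ is a basis of the span $V_i$ of $\M_i$, and $V_{i-1}=\{y\in V_i:y(e_i)=0\}$. In particular $q\le k^2/2$.

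Let $C_i$ be the cone generated by $\M_i$, and let $z_i=M_1+\dots+M_i$. By Theorem \ref{edmonds}, a vector $y\in V_i$ lies in $C_i$ if and only if $\varphi(y)\ge0$ for all the functionals
\[ \varphi(y)=y(e) \quad\text{and}\quad \varphi(y)=y(\partial U)-y(\partial v), \]
where $e$ is an edge, $v$ is a fixed vertex, and $U$ has odd size with $3\le\size U\le k-3$. Each $\varphi$ satisfies $\size{\varphi(y)}\le\norm y_1$, and takes non-negative integer values on 1-factors. So either $\varphi$ vanishes on $V_i$, or $\varphi(z_i)\ge1$. Therefore
\begin{equation} u+k^3z_i\in C_i \quad\text{whenever } u\in V_i \text{ and } \norm u_1\le k^3. \label{absorb} \end{equation}

Put $y_q=\mu w-k^3(z_1+\dots+z_{q-1})$. The hypothesis on cuts gives $\varphi(w)\ge1$ for every $\varphi$, and the vector that we subtracted has $\ell_1$-norm at most $k^8$. So $y_q$ is an integer vector in $C_q$.

Suppose that $i\ge2$ and that $y_i$ is an integer vector in $C_i$. Write $y_i=\sum_M\beta_MM$, with $\beta_M\ge0$ and at most $i$ terms from $\M_i$. The coefficients of the 1-factors containing $e_i$ sum to the integer $y_i(e_i)$. So we can round each of these coefficients up or down to an integer $b_M$, keeping the same sum. Then $u=\sum_{M\ni e_i}(\beta_M-b_M)M$ lies in $V_{i-1}$, and $\norm u_1\le k^3$. By (\ref{absorb}), the integer vector
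\[ y_{i-1}=y_i-\sum_{M\ni e_i}b_MM+k^3z_{i-1}=\sum_{M\not\ni e_i}\beta_MM+(u+k^3z_{i-1}) \]
lies in $C_{i-1}$.

At the end, $y_1$ is a non-negative integer multiple of $M_1$. All the reserves $k^3z_i$ have been added back, so $\mu w$ is the sum of $y_1$ and the terms $b_MM$ subtracted along the way. \end{proof}

\begin{proof}[Proof of Theorem \ref{bf}] We use induction on $k$, and may assume that $R$ is connected. If Lemma \ref{multlemma} does not apply, then there is a set $U$ of odd size with $3\le\size U\le k-3$ and $\size{\partial U}=t$. Contracting $U$, or contracting its complement, gives a smaller $t$-graph. By induction, the $\mu$-fold multiples of both are 1-factorizable. In each factorization, every 1-factor contains exactly one of the $\mu t$ edges of the cut. Joining the two 1-factors that contain the same edge, we obtain a 1-factorization of $\mu R$. \end{proof}

\begin{thebibliography}{99}

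\bibitem{abdollahi} A.~Abdollahi, 1-factorizations of Cayley graphs, \emph{Ars Combin.} 86 (2008).

\bibitem{alz} B.~Alspach, Y.-P.~Liu and C.-Q.~Zhang, Nowhere-zero 4-flows and Cayley graphs on solvable groups, \emph{SIAM J. Discrete Math.} 9 (1996), 151--154.

\bibitem{bdmp} B.~Bedert, N.~Dragani\'c, A.~M\"uyesser and M.~Pavez-Sign\'e, The Lov\'asz conjecture holds for moderately dense Cayley graphs, arXiv:2603.08675.

\bibitem{bryantdean} D.~Bryant and M.~Dean, Vertex-transitive graphs that have no Hamilton decomposition, \emph{J. Combin. Theory Ser. B} 114 (2015), 237--246.

\bibitem{clm} M.~H.~de Carvalho, C.~L.~Lucchesi and U.~S.~R.~Murty, Optimal ear decompositions of matching covered graphs and bases for the matching lattice, \emph{J. Combin. Theory Ser. B} 85 (2002), 59--93.

\bibitem{cfs} G.~Chen, F.~Folz and S.~Shan, Sharp bounds for the Overfull Conjecture in graphs and multigraphs (also titled \emph{A sharp form of the Overfull Conjecture}), arXiv:2611.32763.

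\bibitem{ch85} A.~G.~Chetwynd and A.~J.~W.~Hilton, Regular graphs of high degree are 1-factorizable, \emph{Proc. London Math. Soc.} 50 (1985), 193--206.

\bibitem{chm} D.~Christofides, J.~Hladk\'y and A.~M\'ath\'e, Hamilton cycles in dense vertex-transitive graphs, \emph{J. Combin. Theory Ser. B} 109 (2014), 34--72.

\bibitem{cklot} B.~Csaba, D.~K\"uhn, A.~Lo, D.~Osthus and A.~Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures, \emph{Mem. Amer. Math. Soc.} 244 (2016), no.~1154.

\bibitem{edmonds} J.~Edmonds, Maximum matching and a polyhedron with 0,1-vertices, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 125--130.

\bibitem{edmondsjohnson} J.~Edmonds and E.~L.~Johnson, Matching, Euler tours and the Chinese postman, \emph{Math. Programming} 5 (1973), 88--124.

\bibitem{ferberjain} A.~Ferber and V.~Jain, 1-factorizations of pseudorandom graphs, arXiv:1803.10361.

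\bibitem{godsilroyle} C.~Godsil and G.~Royle, \emph{Algebraic Graph Theory}, Springer, 2001.

\bibitem{klos} D.~K\"uhn, A.~Lo, D.~Osthus and K.~Staden, The robust component structure of dense regular graphs and applications, \emph{Proc. London Math. Soc.} 110 (2015), 19--56.

\bibitem{lovasz} L.~Lov\'asz, Matching structure and the matching lattice, \emph{J. Combin. Theory Ser. B} 43 (1987), 187--222.

\bibitem{mcdiarmid} C.~J.~H.~McDiarmid, The solution of a timetabling problem, \emph{J. Inst. Math. Appl.} 9 (1972), 23--34.

\bibitem{meredith} G.~H.~J.~Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, \emph{J. Combin. Theory Ser. B} 14 (1973), 55--60.

\bibitem{perkovicreed} L.~Perkovi\'c and B.~Reed, Edge coloring regular graphs of high degree, \emph{Discrete Math.} 165/166 (1997), 567--578.

\bibitem{plantholtshan} M.~J.~Plantholt and S.~Shan, On the multigraph overfull conjecture, arXiv:2302.13197.

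\bibitem{seymour} P.~D.~Seymour, On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte, \emph{Proc. London Math. Soc.} 38 (1979), 423--460.

\bibitem{stong} R.~A.~Stong, On 1-factorizability of Cayley graphs, \emph{J. Combin. Theory Ser. B} 39 (1985), 298--307.

\bibitem{vaughan} E.~R.~Vaughan, An asymptotic version of the multigraph 1-factorization conjecture, \emph{J. Graph Theory} 72 (2013), 19--29.

\end{thebibliography}

\end{document}
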